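\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rcr}{\overline{cr}}
\newcommand{\st}[1]{\mathbf{#1}}
\newenvironment{counts}
{\begin{center}\small\renewcommand{\arraystretch}{1.15}\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|l|c|c|r|}\hline
lines & also above & $a$ & $h_0$ & cost\\ \hline}
{\end{tabular}\end{center}}

\title{Toward the Rectilinear Crossing Constant:\\
Multiscale Drawings and a New Upper Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{rectilinear crossing number} $\rcr(K_n)$ is the least number of
crossings in a straight-line drawing of $K_n$, and the \emph{rectilinear
crossing constant} is $q_*=\lim \rcr(K_n)/\binom n4$. Brodsky, Durocher, and
Gethner proved that $q_*\le 6467/16848\approx0.3838$. The best bound obtained
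since then, $q_*<0.3804492$, rests on a drawing of $K_{2643}$ found by
computer.

We prove that $q_*<0.3804455$. Our drawings come from thirteen explicit
weighted segments and their images under an affine map of order three, and the
count can be checked by hand. We close with some open problems.
\end{abstract}

{\bf keywords} rectilinear crossing number, complete graph, Sylvester's four
point problem

\section{Introduction and History}

A rectilinear drawing of $K_n$ is given by $n$ points in general position, and
it has one crossing for every four points in convex position. Scheinerman and
Wilf \cite{SW} showed that the limit
\[
q_*=\lim_{n\to\infty}\frac{\rcr(K_n)}{\binom n4}
\]
exists and is the infimum in Sylvester's four point problem. Its value is not
known. The best published lower bound is $q_*\ge277/729>0.379972$
\cite{ACFLS12}.

Upper bounds have come from replacing the vertices of a base drawing by flat
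clusters. Singer \cite{Singer} did this recursively with a triangle. Brodsky,
Durocher, and Gethner \cite{BDG} improved on his count by sliding the three
top-level clusters. Aichholzer, Aurenhammer, and Krasser \cite{AAK} used larger
base drawings. \'Abrego and Fern\'andez-Merchant \cite{AF07} repeatedly doubled
each vertex along a halving line, and their method was extended in
\cite{ACFLS10}. Later progress has come from feeding better base drawings,
found by computer, into the doubling construction: first one of $K_{75}$
\cite{FL}, and then one of $K_{2643}$ \cite{ADFGH}. A recent search
\cite{CLKJ} improves many drawings with $n\le100$, and still quotes
\cite{ADFGH} for the best upper bound on $q_*$. Table~\ref{tab:history} lists
the bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
construction & bound on $q_*$\\ \hline
Singer \cite{Singer} & 0.38462\\
Brodsky--Durocher--Gethner \cite{BDG} & 0.38385\\
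Aichholzer--Aurenhammer--Krasser \cite{AAK} & 0.38074\\
\'Abrego--Fern\'andez-Merchant \cite{AF07} & 0.38056\\
\'Abrego et al.\ \cite{ACFLS10} & 0.380488\\
Fabila-Monroy--L\'opez \cite{FL} & 0.380473\\
Aichholzer et al.\ \cite{ADFGH} & 0.3804492\\ \hline
Theorem~\ref{thm:main} & 0.3804455\\ \hline
\end{tabular}
\caption{upper bounds on the rectilinear crossing constant}
\label{tab:history}
\end{table}

Here we lower the bound with an explicit construction that uses neither
doubling nor a large base drawing. Several ingredients are borrowed. Counting
crossings by how unevenly the edges divide the vertices is due to Lov\'asz,
Vesztergombi, Wagner, and Welzl \cite{LVWW} and to \'Abrego and
Fern\'andez-Merchant \cite{AF05}. Flat clusters placed along halving lines
appear in \cite{AAK,AF07}, and clusters whose lines split other clusters appear
in \cite{BDG,ACFLS10}. Our coarse layout was suggested by the 3-symmetric
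drawings of $K_{24}$ and $K_{30}$ in \cite{ACFLS10}. What we add is a matched
exponential spacing of the vertices in different clusters.

\section{Weighted Construction of $K_n$}

\subsection{Introduction}

A drawing has few crossings when the lines through its edges come close to
halving the vertex set. Consider a line that pivots about one cluster and
sweeps across a second. Vertices of the second cluster change sides, so the
line goes out of balance. Suppose, however, that the line sweeps across a third
cluster at the same time, and that the vertices there change sides in the
opposite direction and at the same rate. Then the balance is preserved. We
shall arrange many such coincidences at once. Exponential spacing makes this
possible, because projection from one cluster to another distorts distances by
factors that are negligible on an exponential scale. This section sets up the
means of counting, and Section~\ref{sec:main} gives the construction.

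\subsection{Definitions}

We adapt the vocabulary of \cite{BDG}. A {\bf clustervertex} $S$ is a line
segment with a continuous injective parametrization $s\mapsto S(s)$ by a
bounded interval. It carries the image of Lebesgue measure, so its {\bf mass}
$|S|$ is the length of the interval. We write $S_{<s}$ and $S_{>s}$ for the
parts, possibly empty, with parameter less than and greater than $s$.

A {\bf template} is a finite family of clustervertices that lie on distinct
lines. Let $\mu$ be the sum of their measures. The {\bf imbalance} $h(P,Q)$ is
half the difference between the masses of the open half-planes to the left and
to the right of the directed line $PQ$. The {\bf cost} of the template is
\[
\Phi=\frac12\iint h(P,Q)^2\,d\mu(P)\,d\mu(Q).
\]
A {\bf group} is a union of clustervertices. Two groups $G_1,G_2$ that are
strictly separated by a line form a {\bf clusteredge} $G_1\times G_2$. Its
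cost, that is, its contribution to $\Phi$, is $\int_{G_1}\int_{G_2}h^2$. The
pairs inside one clustervertex $S$ contribute $\frac12|S|^2h^2$, where $h$ is
the imbalance of the line of $S$. We write points of the plane as
$(\alpha,\beta)$, and put $t_+=\max(t,0)$.

\subsection{From Templates to Drawings}

The inside of each clustervertex will be a copy of Singer's drawing
\cite{Singer,BDG}. We need it with a prescribed spacing.

\begin{lemma}\label{lem:singer}
Any $k$ distinct real numbers are the abscissae of a point set in general
position that has at most $\frac5{13}\binom k4+O(k^3)$ crossings. The implied
constant is absolute.
\end{lemma}

\begin{proof}
For $k\ge3$, divide the numbers into three parts whose sizes differ by at most
one and which lie in disjoint closed intervals $I_1<I_2<I_3$. Choose
$c\in I_2$, and choose $d$ strictly between $I_2$ and $I_3$. Let $s_2$ be the
graph of $d-\alpha$ over $I_2$, and let $s_1,s_3$ be the graphs of
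$-\lambda|\alpha-c|$ over $I_1,I_3$. For small $\lambda>0$, no line meets all
three segments, and the line of each segment separates the other two. Draw each
part recursively, and flatten it toward its segment by an affine map that
preserves abscissae.

If the parts are flat enough, four points that meet all three parts are never
in convex position. Three points of one part are in convex position with the
points of exactly one of the other two parts. Counting also every choice of two
points from each of two parts, we find at most
\[
3\cdot\frac{(k/3)^4}{6}+3\cdot\frac{(k/3)^4}{4}+O(k^3)=\frac{5k^4}{324}+O(k^3)
\]
crossings that are not internal to a part. The recursion gives a total of at
most $\frac{27}{26}\cdot\frac{5}{324}k^4+O(k^3)=\frac5{312}k^4+O(k^3)$.
\end{proof}

\begin{lemma}\label{lem:template}
Every template of total mass $T$ and cost $\Phi$ satisfies
\[
q_*\le\frac{24}{T^4}\Bigl(\Phi+\frac5{312}\sum_S|S|^4\Bigr).
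\]
\end{lemma}

\begin{proof}
Let $\chi\in\{-1,0,1\}$ denote the orientation of a triple, and put
$\pi=\chi(P_1,P_2,P_3)\chi(P_1,P_2,P_4)$. For four points in general position,
the average of $\pi$ over all labellings is $1/3$ if the points are in convex
position and $0$ otherwise. Since $2h(P,Q)=\int\chi(P,Q,\cdot)\,d\mu$, four
independent points with law $\mu/T$ have $\mathbb E\,\pi=8\Phi/T^4$.

Sample $n$ independent points with this law. Almost surely, every collinear
triple lies in a single clustervertex. In each clustervertex $S$, move the
points perpendicularly to $S$ so that they form an affine copy of a set given
by Lemma~\ref{lem:singer}, and then reflect this copy in the line of $S$ with
probability $1/2$. Take the copies so flat that no nonzero orientation changes.

Consider four points that are not all in one clustervertex. Either $\pi$ is
unchanged, or it was $0$ and is now $\pm1$ with equal probabilities. Four
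points in one clustervertex had $\pi=0$, and their crossings are now bounded by
Lemma~\ref{lem:singer}. The expected number of crossings is therefore at most
\[
\binom n4\Bigl(3\cdot\frac{8\Phi}{T^4}+\frac5{13}\sum_S\frac{|S|^4}{T^4}\Bigr)
+O(n^3).\qedhere
\]
\end{proof}

\subsection{Counting Toolbox}

Two formulas will account for every clusteredge.

\begin{lemma}\label{lem:tools}
Let $G_1\times G_2$ be a clusteredge whose groups have masses $g_1,g_2$.
Consider the lines $PQ$ with $P\in G_1$ and $Q\in G_2$.
\begin{enumerate}
\item[(a)] If the mass outside $G_1\cup G_2$ contributes a constant $h_0$ to
$h(P,Q)$, then the cost is
\begin{equation}\label{eq:a}
g_1g_2\Bigl(\frac{g_1^2+g_2^2}{12}+h_0^2\Bigr).
\end{equation}
\item[(b)] If $G_2$ is a clustervertex $S$, and the mass outside $G_1$
contributes to $h(P,S(s))$ an amount $h_0(s)$ independent of $P$, then the cost
is
\begin{equation}\label{eq:b}
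\frac{g_1^3g_2}{12}+g_1\int h_0(s)^2\,ds .
\end{equation}
\end{enumerate}
For a family of templates with fixed parameter intervals, the formulas give the
limit of the cost if the contributions in question converge to $h_0$ for almost
every pair of parameters.
\end{lemma}

\begin{proof}
Let $u_i$ be the contribution of $G_i$ to $h(P,Q)$, and choose $P,Q$ at random.
For almost every $Q$, the directions from $Q$ to $G_1$ lie in an angle smaller
than a half-turn and their distribution has no atoms. Hence, given $Q$, the
variable $u_1$ is uniform on $[-g_1/2,g_1/2]$. This proves (b).

In the same way $u_2$ is uniform on $[-g_2/2,g_2/2]$, so (a) follows once we
show that $\mathbb E\,u_1u_2=0$. Take $P_1,P_2\in G_1$ and $Q_1,Q_2\in G_2$.
Exactly two of the four lines $P_iQ_j$ separate the remaining two points. They
are the diagonals if the four points are in convex position, and the two lines
through the interior point otherwise. Averaging over the four points gives
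$\mathbb E\,u_1u_2=0$. The last assertion follows by bounded convergence.
\end{proof}

\section{Asymptotic Improvements}\label{sec:main}

\subsection{The Frame}

The affine map $\rho(\alpha,\beta)=(48-\alpha-\beta,\alpha)$ has order three.
Images under $\rho$ and $\rho^2$ are marked with one and two primes. Our
template consists of a first {\bf arm} of mass $10$ and its images under $\rho$
and $\rho^2$, the second and third arms. It depends on a parameter
$\varepsilon\to0$, and in the limit each clustervertex shrinks to one of the
following {\bf sites}.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & $\st v$ & $\st z$ & $\st y$ & $\st m$ & $\st x$ & $\st l$\\ \hline
first arm & $(0,0)$ & $(0,16)$ & $(-13,3)$ & $(-16,0)$ & $(-32,-16)$ & $(-64,-32)$\\
second arm & $(48,0)$ & $(32,0)$ & $(58,-13)$ & $(64,-16)$ & $(96,-32)$ & $(144,-64)$\\
third arm & $(0,48)$ & $(16,32)$ & $(3,58)$ & $(0,64)$ & $(-16,96)$ & $(-32,144)$\\ \hline
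\end{tabular}
\end{center}
Most of the work takes place near four lines, the {\bf axes}. Each is the zero
set of a {\bf height} function that is positive above it.
\begin{center}
\begin{tabular}{|c|c|l|l|}
\hline
axis & height & sites on it, left to right & sites above it\\ \hline
$\Lambda$ & $\beta$ & $\st m,\st v,\st z',\st v'$ & $\st y,\st z$, third arm\\
$\Gamma$ & $\beta-\alpha-16$ & $\st x,\st m,\st y,\st z,\st z''$ & $\st l$, third arm except $\st z''$\\
$\Theta$ & $2\beta-\alpha$ & $\st l,\st x,\st v$ & $\st m,\st y,\st z$, third arm\\
$\Delta$ & $3\beta-2\alpha-32$ & $\st l,\st m$ & $\st y,\st z$, third arm\\ \hline
\end{tabular}
\end{center}

\subsection{The Clustervertices}

Put $\delta=e^{-1/\varepsilon}$, $\sigma=e^{-1/\delta}$, and
$\tau=e^{-1/\sigma}$. Each of $\delta,\sigma,\tau$ is eventually smaller than
any fixed power of its predecessor. For real $s$ write
\[
[s]=\varepsilon^{10-s},\qquad \{s\}=\delta^{10-s},\qquad\text{and let}\quad
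\omega=[0]\,[2.005].
\]
We use $f\ll g$ to mean $f/g\to0$. Thus $[s]\ll[t]$ and $\{s\}\ll\{t\}$ when
$s<t$, and $\omega/[s]=[2.005-s]$. Near $\Gamma$ and $\Delta$ we use the
coordinates
\[
\langle p,q\rangle_\Gamma=\st m+p\,(1,1)+\sigma q\,(0,1),\qquad
\langle p,q\rangle_\Delta=\st l-p\,(48,32)-q\,(2,1).
\]
The heights of these points over the respective axes are $\sigma q$ and $q$.

Table~\ref{tab:def} defines the first arm. Each formula refers only to earlier
rows. The formulas make sense for all real $s$, so $M(2)$, for example, is a
point on the line of $M$ beyond the end of $M$. All decimals in the
construction are exact.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|l|c|l|}
\hline
$S$ & site & $S(s)$ & range of $s$ & $|S|$\\ \hline
$M$ & $\st m$ & $\langle [s],\,[s]-[0.56]\rangle_\Gamma$ & $(0,\,1.12)$ & 1.12\\
$Z$ & $\st z$ & $\langle 16+\sigma[s],\,0\rangle_\Gamma$ & $(0.56,\,1.32)$ & 0.76\\
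$N$ & $\st m$ & $M(2)+\{s\}\bigl(Z(0.65)-M(2)\bigr)$ & $(0.15,\,0.79)$ & 0.64\\
$X$ & $\st x$ & $\langle -16,\,-16-[0.56]\rangle_\Gamma-\sigma\{s\}(2,1)$ & $(0.15,\,0.79)$ & 0.64\\
$Y$ & $\st y$ & $\st y+\tau s\,(4,3)$ & $(-0.17,\,0.17)$ & 0.34\\
$F$ & $\st v$ & $\{s\}\,M'(1.5)$ & $(0,\,1.12)$ & 1.12\\
$K$ & $\st v$ & $F(0.15)+[s]\bigl(M(2)-F(0.15)\bigr)$ & $(0.3,\,1.12)$ & 0.82\\
$E$ & $\st l$ & $\st l+\{s\}\bigl(M(0.0625)-\st l\bigr)$ & $(0,\,0.725)$ & 0.725\\
$D$ & $\st l$ & $E(0.3625)-[s]\bigl(M(1)-E(0.3625)\bigr)$ & $(0.3,\,0.695)$ & 0.395\\
$C$ & $\st l$ & $\langle [s],\,-\omega\rangle_\Delta$ & $(0.695,\,1.745)$ & 1.05\\
$B$ & $\st l$ & $C(3)+\tau s\bigl(D(0.335)-C(3)\bigr)$ & $(-0.425,\,0.495)$ & 0.92\\
$A$ & $\st l$ & $B(-0.065)-\sigma s\bigl(\langle0,-\omega/2\rangle_\Delta-B(-0.065)\bigr)$ & $(1,\,1.92)$ & 0.92\\
$U$ & $\st x$ & $X(1)+\tau s\bigl(C(1.44)-X(1)\bigr)$ & $(-0.275,\,0.275)$ & 0.55\\ \hline
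\end{tabular}
\caption{the thirteen clustervertices of the first arm}
\label{tab:def}
\end{table}

We use the groups
\[
V=K\cup F,\qquad W=Y\cup Z,\qquad H=X\cup U,
\]
of masses $1.94$, $1.10$, and $1.19$. The first arm is the union of
\[
L=A\cup B\cup C\cup D\cup E\quad\text{and}\quad R=H\cup M\cup N\cup W\cup V,
\]
of masses $4.01$ and $5.99$.

\subsection{Counting Within an Arm}\label{sec:count}

We now find the limiting cost of the pairs that lie in one arm. The five tables
below have three kinds of rows.
\begin{itemize}
\item A row $G_1\times G_2$ uses (\ref{eq:a}). Here $a$ is the limiting mass
above the line and outside $G_1\cup G_2$, and $h_0=a-(30-|G_1|-|G_2|)/2$.
\item A row $G\times S(s)$ uses (\ref{eq:b}). Here $a$ is the limiting mass
above the line and outside $G$, and $h_0=a-(30-|G|)/2$.
\item In a row ``line of $S$,'' $a$ is the limiting mass above that line,
$h_0=a-(30-|S|)/2$, and the cost is $\frac12|S|^2h_0^2$.
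\end{itemize}
The mass that lies above all the lines of a table is named once, before the
table. The second column lists the rest of the mass above, and all remaining
outside mass is strictly below. These assertions hold for almost every choice
of parameters, once $\varepsilon$ is small enough. In particular, the rows of
the third kind show that the 39 clustervertices lie on distinct lines for small
$\varepsilon$, so that they do form a template. Costs are rounded up.

A site that is off the limiting position of a line is on the side shown by the
frame. At the other sites we compare heights. Constant factors do not matter
when $[s]$ is compared with $[t]$ for $s\ne t$, and powers of $\varepsilon$ do
not matter when $\{s\}$ is compared with $\{t\}$.

\subsubsection{Lines Settled by the Frame}

The third arm, of mass $10$, is above all of these lines.
\begin{counts}
$L\times R$ & nothing & 10 & 0 & 104.00657\\
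$V\times Y$ & $Z,Z',V',Y'$ & 13.80 & $-0.06$ & 0.21561\\
line of $Y$ & $Z,L$ & 14.77 & $-0.06$ & 0.00021\\
line of $F$ & $Z,Z',V',Y',N'$ & 14.44 & 0 & 0\\ \hline
\end{counts}
Each line from $\st l$ to another site of the first arm has the second arm
below it and the third arm above it. The lines of the other three rows tend to
$3\alpha+13\beta=0$, to $4\beta-3\alpha=51$, and to $\alpha+4\beta=0$,
respectively. Only the last of these contains a further site, namely $\st m'$.
There the line of $F$ passes through $M'(1.5)$. The function $\alpha+4\beta$ is
asymptotic to $2[s]$ at $M'(s)$ and to $2[2]$ on $N'$. So $M'$ is below the
line and $N'$ is above it. Finally, $K$ leaves the line of $F$ in the direction
of $\st m$, and so lies below it.

\subsubsection{Lines Near $\Lambda$}

The group $W$ and the third arm, of total mass $11.10$, are above all of these
lines. Up to factors $1+o(1)$, the heights over $\Lambda$ are as follows.
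\[
\begin{array}{c|c|c|c|c|c|c}
M(s)&N&K(s)&F(s)&Z'(s)&K'(s)&F'(s)\\ \hline
{}[s]&[2]&[s][2]&-16\{s\}&\sigma[s]&-16[s]&64\{s\}
\end{array}
\]
\begin{counts}
$V\times M(s)$ & $M_{>s},N,Z',F',K'_{<s}$ & $14.03+h_0$ & $0.71-\min(s,0.3)$ & 1.13576\\
$V\times N$ & $Z',V'$ & 13.80 & 0.09 & 0.44185\\
$Z'\times K'(s)$ & $M_{>s},N,F',K'_{<s}$ & 13.68 & $-0.94$ & 0.58066\\
$Z'\times F'(s)$ & $M,N,K,F_{<s},F'_{>s}$ & 14.80 & 0.18 & 0.06855\\
$K\times F(s)$ & $Z',V',F_{<s},N_{>s}$ & $14.59+h_0$ & $(s-0.79)_+-(0.15-s)_+$ & 0.06221\\
line of $K$ & $Z',V',F_{<0.15},N$ & 14.59 & 0 & 0\\ \hline
\end{counts}
All heights in $V$ are $\ll[0]$. A line from $V$ to $M(s)$ therefore has
heights asymptotic to $[s]$, $-2[s]$, $-3[s]$ near $\st m,\st z',\st v'$. The
same holds for $V\times N$ with $[2]$ in place of $[s]$.

By symmetry, we may compute the costs of $Z\times K$ and $Z\times F$ in the
second arm. A line from $Z'$ to a point of $V'$ of height $\eta$ has heights
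asymptotic to $-3\eta$, $-2\eta$, $\eta$ near $\st m,\st v,\st v'$. Taking
$\eta\sim-16[s]$ and $\eta\sim64\{s\}$ gives the third and fourth rows.

The lines of the last two rows have heights asymptotic to $[2]$, $-2[2]$,
$-3[2]$ near $\st m,\st z',\st v'$, which settles everything except $F$ and
$N$. The line of $K$ passes through $F(0.15)$ and $M(2)$. Measured vertically
from this line, $F(s)$ is at signed distance $\sim-16(\{s\}-\{0.15\})$ and
$N(t)$ is at signed distance $\sim16\{t\}$. The line through $K(r)$ and $F(s)$
passes $N$ at signed distance $\sim16(\{s\}-\{0.15\})/[r]$. So $F(t)$ is above
it when $t<s$, and $N(t)$ is above it when $t>s$.

\subsubsection{Lines Near $\Gamma$}

The group $L$ and the third arm without $Z''$, of total mass $13.25$, are above
all of these lines. We use the coordinates $\langle p,q\rangle_\Gamma$, in
which $\st x,\st m,\st y,\st z,\st z''$ have $p=-16,0,3,16,32$. Up to factors
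$1+o(1)$, the values of $q$ are as follows.
\[
\begin{array}{c|c|c|c|c|c}
H&M(s)&N&Y(s)&Z&Z''(s)\\ \hline
-16&[s]-[0.56]&[2]&-s\tau/\sigma&0&-3[s]
\end{array}
\]
\begin{counts}
$H\times(M\cup N\cup W)$ & nothing & 13.25 & 0.275 & 2.97889\\
$W\times M(s)$ & $M_{>s},N,Z''_{<s}$ & $14.45+h_0$ & $(0.56-s)_+$ & 0.18862\\
$W\times N$ & $Z''$ & 14.01 & $-0.12$ & 0.10516\\
$Y\times Z$ & $M_{>0.56},N$ & 14.45 & 0 & 0.01493\\
$M\times N(s)$ & $N_{<s},X_{>s},U$ & 14.44 & 0 & 0.07493\\
line of $M$ & $X,U$ & 14.44 & 0 & 0\\
line of $N$ & $Z'',Z_{>0.65}$ & 14.68 & 0 & 0\\
line of $Z$ & $M_{>0.56},N$, half of $Y$ & 14.62 & 0 & 0\\ \hline
\end{counts}
All of these lines have bounded slope in the coordinates $(p,q)$, so they tend
to $\Gamma$. A line of the first row has $q\ge16-o(1)$ near $\st z''$, and so
passes above $Z''$.

A line from $W$ to a point of $M\cup N$ with $q=\eta$ has $q=o(1)$ near
$\st x$, and so passes above $H$. Near $\st z''$ it has $q\sim-c\eta$, where
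$c=1$ for $Z$ and $c=29/3$ for $Y$. This gives the second and third rows. It
also gives the line of $N$, which descends through $Z(0.65)$. The line of $Z$
is $q=0$, and the lines of $Y\times Z$ differ from it by $O(\tau/\sigma)$.

The line of $M$ is $q=p-[0.56]$. This line and those of $M\times N(s)$ pass
well above $W$ and $Z''$. The function $q-p+[0.56]$ is asymptotic to $-16\{s\}$
at $N(s)$, to $\{t\}$ at $X(t)$, and to $\{1\}$ on $U$. On a line from $M$ to
$N(s)$, its value near $\st x$ is asymptotic to $256\{s\}/[2]$. So $N_{<s}$,
$X_{>s}$, and $U$ are above that line.

\subsubsection{Lines Near $\Theta$}

The groups $M,N,W$ and the third arm, of total mass $12.86$, are above all of
these lines. The heights over $\Theta$ are $O(\sigma)$ on $H$. Up to factors
$1+o(1)$, the others are as follows.
\[
\begin{array}{c|c|c|c|c}
A,\ B&C(s),\ D(s)&E(s)&K(s)&F(s)\\ \hline
-16[3]&-16[s]&16\{s\}&16[s]&-96\{s\}
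\end{array}
\]
\begin{counts}
$H\times K(s)$ & $K_{>s},E,D_{<s},C_{<s}$ & 14.405 & 0 & 0.11516\\
$H\times F(s)$ & $K,F_{<s},E_{>s}$ & $14.405+h_0$ & $(s-0.725)_+$ & 0.18173\\
$X\times U$ & $K,E$ & 14.405 & 0 & 0.02089\\
line of $X$ & $K,E$, half of $U$ & 14.68 & 0 & 0\\
line of $U$ & $E,D,C_{<1.44}$ & 14.725 & 0 & 0\\ \hline
\end{counts}
The site $\st x$ is the midpoint of $\st l$ and $\st v$. So a line from $H$ to
a point of $V$ of height $\eta$ has height $\sim-\eta$ near $\st l$, which
gives the first two rows. The line of $X$ is parallel to $\Theta$ and passes
through $U(0)$. This line and those of $X\times U$ have height $O(\sigma)$ near
$\st l$ and $\st v$. The line of $U$ passes through $C(1.44)$, and has height
$\sim16[1.44]$ near $\st v$. Its height increases toward $\st v$, and $X$ lies
on the $\st v$ side of $U(0)$ at the same height as $U(0)$. So $X$ is below the
line of $U$.

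\subsubsection{Lines Near $\Delta$}

The group $W$ and the third arm, of total mass $11.10$, are above all of these
lines. Up to factors $1+o(1)$, the coordinates $\langle p,q\rangle_\Delta$ are
as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
 &M(s)&N&E&D(s)&C(s)&A,\ B\\ \hline
p&-1&-1&O(\delta)&[s]&[s]&[3]\\
q&[s]&[2]&O(\delta)&-[s][1]&-\omega&-\omega
\end{array}
\]
Note that $|q|\ll\omega$ on $D\cup E$, because $0.695+1<2.005$.
\begin{counts}
$(A\cup B)\times(C\cup D\cup E)$ & $M,N$ & 12.86 & $-0.135$ & 2.76608\\
$(D\cup E)\times C(s)$ & $M_{>2.005-s},N,A,B,C_{>s}$ & $14.44+h_0$ & $(0.885-s)_+$ & 0.12550\\
$D\times E$ & $M_{>1},N,A,B,C_{>1.005}$ & 14.44 & 0 & 0.01627\\
$A\times B$ & $M,N,D,E$ & 13.98 & $-0.10$ & 0.12787\\
line of $A$ & $M,N,D,E,B_{>-0.065}$ & 14.54 & 0 & 0\\
line of $B$ & $M,N,E,D_{<0.335},A$ & 14.54 & 0 & 0\\
line of $C$ & $M,N,D,E,B_{>0}$ & 14.475 & 0 & 0\\
line of $D$ & as for $D\times E$, and half of $E$ & 14.8025 & 0 & 0\\
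line of $E$ & $M_{>0.0625},N,A,B$ & 14.6375 & 0 & 0\\ \hline
\end{counts}
Consider first the lines of $(D\cup E)\times C(s)$, of $D\times E$, of $D$, and
of $E$. At the values of $p$ taken by $M,N,A,B,C$, such a line has
$q\sim-[t]\,p$ up to an error $o(\omega)$, where $t=2.005-s$, $1$, $1$, and
$0.0625$, respectively. Thus $M_{>t}$, $N$, $A$, $B$, and $C_{>2.005-t}$ are
above it. The line of $D$ passes through the median point of $E$. It descends
more steeply than the line of $E$, so $D$ is below the line of $E$.

All the other lines have $|q|=O(\omega/[3])\ll[0]$ near $\st m$, so $M$ and $N$
are above them. This settles the first row. The lines of $C$, $A$, and $B$ have
slopes $dq/dp$ equal to $0$, $\sim-\omega/(2[3])$, and $\sim-\omega/[3]$. The
first two meet $B$ at $B(0)$ and $B(-0.065)$, and the points of $B$ with larger
parameter are above them. For $0\le p\ll[3]$, the three lines have $q=-\omega$,
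$q\sim-\omega/2$, and $q=o(\omega)$. The line of $B$ meets the steeper line of
$D$ at $D(0.335)$, so $D_{<0.335}$ and $E$ are above it. Since $\tau\ll\sigma$,
the clustervertex $A$ lies beyond $B$ in the direction of increasing $p$, below
the line of $C$ and above the line of $B$. For the same reason, the lines of
$A\times B$ divide the mass outside $A\cup B$ as the line of $A$ does.

\subsection{The Upper Bound}

\begin{theorem}\label{thm:main}
\[
\lim_{n\to\infty}\frac{\rcr(K_n)}{\binom n4}\le
\frac{10}{27}+\frac{113.3448}{11250}<0.3804455 .
\]
\end{theorem}

\begin{proof}
For small $\varepsilon$, the line $\alpha+\beta=24$ separates the first arm
from the other two. By (\ref{eq:a}), the pairs with exactly one point in the
first arm cost $10\cdot20\cdot(10^2+20^2)/12=25000/3$. By symmetry, the pairs
with points in different arms cost $\frac32\cdot25000/3=12500$ in all. (This is
the count of bichromatic edges in \cite{ACFLS10}.)

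The tables of Section~\ref{sec:count} cover each clustervertex of an arm once,
and each pair of distinct clustervertices once. Indeed, after $L\times R$, the
pairs inside $L$ are those of the last table. Inside $R$ we have counted $V$
against each of $Y,M,N,Z,H$, then $H$ against $M\cup N\cup W$, then $W$ against
$M$ and $N$, and finally $M\times N$, $Y\times Z$, $X\times U$, and
$K\times F$. Adding the five tables, the limiting cost within one arm is at
most
\[
104.22239+2.28903+3.36253+0.31778+3.03572=113.22745 .
\]
The fourth powers of the masses in Table~\ref{tab:def} sum to less than
$7.3222$, and $\frac5{312}\cdot7.3222<0.11735$. Apply Lemma~\ref{lem:template}
with $T=30$ and let $\varepsilon\to0$. This gives
\[
q_*\le\frac{24}{30^4}\bigl(12500+3\,(113.22745+0.11735)\bigr)
=\frac{10}{27}+\frac{113.3448}{11250}=0.38044546\ldots\qedhere
\]
\end{proof}

Together with the lower bound of \cite{ACFLS12}, we have
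\[
0.379972<q_*<0.3804455 .
\]
By \cite{SW}, the same bounds hold for the infimum in Sylvester's four point
problem.

\section{Summary and Future Work}

Recent upper bounds on $q_*$ have come from ever larger base drawings. We have
obtained a better bound from thirteen clustervertices per arm, by giving them
real masses and matching their spacings.

The main open question remains the value of $q_*$, which we have not
determined. We do not expect our template to be optimal. Its masses are rounded
approximations to a local optimum, and the inside of each clustervertex is
drawn without regard to its surroundings. Subdividing the clustervertices
further should give small additional gains. Can this be done recursively, with
a limit that can be evaluated?

A second question concerns pseudolinear drawings. The corresponding constant is
at most $q_*$ and is known to be less than $0.3804388$ \cite{ADFGH}.
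Theorem~\ref{thm:main} removes about a third of the difference between the two
upper bounds, but does not reach the pseudolinear one. Whether the two
constants are equal is open.

\begin{thebibliography}{ACF{\etalchar{+}}12}

\bibitem[AAK06]{AAK}
O.~Aichholzer, F.~Aurenhammer, and H.~Krasser.
On the crossing number of complete graphs.
{\em Computing}, 76:165--176, 2006.

\bibitem[ACFLS10]{ACFLS10}
B.~M. \'Abrego, M.~Cetina, S.~Fern\'andez-Merchant, J.~Lea\~nos, and
G.~Salazar.
3-symmetric and 3-decomposable geometric drawings of $K_n$.
{\em Discrete Appl. Math.}, 158:1240--1258, 2010.
Extended version: arXiv:0805.0016.

\bibitem[ACFLS12]{ACFLS12}
B.~M. \'Abrego, M.~Cetina, S.~Fern\'andez-Merchant, J.~Lea\~nos, and
G.~Salazar.
On $\le k$-edges, crossings, and halving lines of geometric drawings of $K_n$.
{\em Discrete Comput. Geom.}, 48:192--215, 2012.

\bibitem[ADFGH20]{ADFGH}
O.~Aichholzer, F.~Duque, R.~Fabila-Monroy, O.~E. Garc\'ia-Quintero, and
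C.~Hidalgo-Toscano.
An ongoing project to improve the rectilinear and the pseudolinear crossing
constants.
{\em J. Graph Algorithms Appl.}, 24(3):421--432, 2020.

\bibitem[AF05]{AF05}
B.~M. \'Abrego and S.~Fern\'andez-Merchant.
A lower bound for the rectilinear crossing number.
{\em Graphs Combin.}, 21:293--300, 2005.

\bibitem[AF07]{AF07}
B.~M. \'Abrego and S.~Fern\'andez-Merchant.
Geometric drawings of $K_n$ with few crossings.
{\em J. Combin. Theory Ser. A}, 114:373--379, 2007.

\bibitem[BDG00]{BDG}
A.~Brodsky, S.~Durocher, and E.~Gethner.
Toward the rectilinear crossing number of $K_n$: new drawings, upper bounds,
and asymptotics.
arXiv:cs/0009028, 2000.

\bibitem[CLKJ26]{CLKJ}
I.~Choi, B.~Lidick\'y, J.~H. Kim, and W.~Joo.
New computational bounds for convex $k$-gons: AI-assisted search and flag
algebras.
arXiv:2612.20719, 2026.

\bibitem[FL14]{FL}
R.~Fabila-Monroy and J.~L\'opez.
Computational search of small point sets with small rectilinear crossing
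number.
{\em J. Graph Algorithms Appl.}, 18(3):393--399, 2014.

\bibitem[LVWW04]{LVWW}
L.~Lov\'asz, K.~Vesztergombi, U.~Wagner, and E.~Welzl.
Convex quadrilaterals and $k$-sets.
In {\em Towards a Theory of Geometric Graphs}, Contemp. Math. 342, pages
139--148. Amer. Math. Soc., 2004.

\bibitem[Sin71]{Singer}
D.~Singer.
The rectilinear crossing number of certain graphs.
Manuscript, 1971.

\bibitem[SW94]{SW}
E.~R. Scheinerman and H.~S. Wilf.
The rectilinear crossing number of a complete graph and Sylvester's ``four
point problem'' of geometric probability.
{\em Amer. Math. Monthly}, 101:939--943, 1994.

\end{thebibliography}

\end{document}
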